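# Single-Particle Diffusion Coefficient on Surfaces with Kinked Ehrlich-Schwoebel Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion of a single particle is studied on a vicinal surface whose steps carry Ehrlich-Schwoebel barriers (ESB) and have the equilibrium kinks of the free-fermion model. Both components of the diffusion tensor are derived rigorously for barriers of any height, with a relative error that vanishes at low temperature or for wide terraces. At low temperature the straight-step result for diffusion along the steps fails by a finite factor once the barrier reaches twice the kink energy. This factor is explicit for high barriers and is given by a crossover function in general.

## I. Introduction

A particle on a stepped surface has to surmount an extra barrier whenever it changes terrace [1]. Real steps are not straight. They contain kinks at any positive temperature, so the width of each terrace varies along its length. In this paper the single-particle diffusion coefficient is calculated for such surfaces.

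Natori and Godby [2] solved the problem for periodic straight steps, and Merikoski and Ying [3] treated that geometry at finite coverage in a mean-field approximation. Mussawisade, Wichmann and Kehr [4] obtained the exact coefficient for straight steps at random distances. Their method requires the motions in the two directions to separate, and they left terraces with kinks as an open problem. Simulations in [2] indicated that kinks strongly suppress diffusion along the steps and have little effect across them. Later work includes continuum mobilities of smooth step trains [5], kinetic coefficients of rough steps [6], and variational formulae for periodic landscapes [7]. We know of no earlier derivation of the diffusion tensor for thermally meandering steps.

The result is stated in the next section. Section III derives the statistical properties of the steps and Sec. IV those of the crossover function. The proof is completed in Sec. V by matching upper and lower bounds. Concluding remarks follow in Sec. VI.

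## II. Diffusion coefficient on surfaces with kinked steps

The particle hops on the square lattice with rates $\exp[-\beta(E_{ij}-E_i)]$. We take $E_{ij}=E_s\ge0$ on every bond that crosses a step, including at kinks, and $E_{ij}=0$ otherwise. The site energy $E_i$ may be any bounded local function of the step configuration.

For a stationary ergodic environment the diffusion tensor, normalized by $\langle x^2\rangle\simeq2D_{xx}t$, is [8]

$$D=\sigma/Z. \tag{1}$$

Here $Z$ is the site average of $e^{-\beta E_i}$, and $\sigma$ is the conductivity of the network with conductances $C_{ij}=e^{-\beta E_{ij}}$. In our model $\sigma$ is diagonal by reflection symmetry. The Dirichlet and Thomson principles [8] state that

$$\sigma_{ee}=\min_v\Big\langle\sum C\,(\nabla v)^2\Big\rangle,\qquad \sigma_{ee}^{-1}=\min_\psi\Big\langle\sum C^{-1}(\nabla\psi)^2\Big\rangle. \tag{2}$$

The brackets denote the mean bond sum per site, which we call the energy. The potential $v$ has stationary increments and mean gradient $e$. The stream function $\psi$ lives on the dual lattice, has stationary increments, and has unit mean gradient perpendicular to $e$.

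The steps are frozen paths on the dual lattice. Step $n$ crosses row $y$ at $X_n(y)\in\mathbb Z+\frac12$. Terrace $n$ has height $h=n$ and width $w_n=X_{n+1}-X_n$. The kink length is $\xi_n(y)=|X_n(y+1)-X_n(y)|$, and a configuration has weight $z^{\sum\xi}$, where $z=e^{-\beta E_k}$.

Steps do not touch, and kinks to the right and to the left occur in alternate rows:

$$X_n(y)\le X_n(y\pm1)<X_{n+1}(y)\qquad(y\text{ even}). \tag{3}$$

This is an exactly free-fermionic version of the terrace-step-kink model [9,10]. The surface is infinite in $y$ and has period $N$ in $x$, with an odd number $p$ of steps per period. Choosing the parity of the origin at random makes it stationary. Curly brackets denote the disorder average seen from a randomly chosen step and row. We put

$$c=\frac pN,\quad g=e^{-\beta E_s},\quad b^2=\frac z{(1-z)^2},\quad Y=\frac1{b^2c^2},\quad \gamma=\frac{cgY^2}{1-z}=\Big(\frac{1-z}c\Big)^3e^{-\beta(E_s-2E_k)}. \tag{4}$$

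Thus $c$ is the step concentration, and $Y$ is the distance over which a step wanders by one terrace width.

**Result.** *Consider any sequence of surfaces with $c\le\frac12$, $0<z\le z_0<1$, $p\to\infty$ and $cz\to0$. Suppose that $c\to c_*$ and $\gamma\to\gamma_*\in[0,\infty]$. Then*

$$D_{xx}=\frac{1+o(1)}{Z\,[\,1-c+c\,(1-z)\,e^{\beta E_s}\,]},\qquad D_{yy}=\frac{F(c_*,\gamma_*)+o(1)}{Z}. \tag{5}$$

*The scaled widths $s_n(t)=c\,w_n(\lfloor tY\rfloor)$ converge to a stationary field whose law depends only on $c_*$. For $0<\gamma<\infty$,*

$$F(c_*,\gamma)=\inf_U\big\{s_0\,(1+U_0')^2+\gamma\,(U_1-U_0)^2\big\}, \tag{6}$$

*where $U_n(t)$ runs over the bounded stationary functions of this field specified in Sec. IV. The function $F$ is concave and strictly increasing in $\gamma$. Its limiting values are*

$$F(c_*,\infty)=1,\qquad F(c_*,0)=\{1/s\}^{-1}<1. \tag{7}$$

The condition $cz\to0$ covers low temperatures at fixed terrace width and wide terraces at fixed temperature. No relation between $p$ and the other parameters is required, so the period may be sent to infinity first.

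The value $F(c,0)$ is explicit. The steps in one row form a sine process (Sec. IIIa). The probability that $j$ consecutive bonds carry no step is therefore a Toeplitz determinant $P_j$, and inclusion-exclusion gives, for $c>0$,

$$\frac1{F(c,0)}=\frac1{c^2}\sum_{j\ge1}\frac{P_{j-1}-2P_j+P_{j+1}}j,\qquad P_j=\det\Big[\delta_{lm}-\frac{\sin\pi c(l-m)}{\pi(l-m)}\Big]_{l,m=1}^{j}, \tag{8}$$

with $P_0=1$. The first few terms give $F(\frac12,0)\approx0.83$.

For $c_*=0$ the field $s_n(t)$ consists of the gaps of Dyson's Brownian motion [11], and $s$ has the level-spacing law of the Gaussian unitary ensemble. The function $F(0,\gamma)$ is then independent of temperature. The Wigner surmise gives the estimate $F(0,0)\approx\pi/4$.

For straight steps ($z=0$) with $Z=1-c+ce^{-\beta E_t}$, where $E_t$ is the site energy at a step, the first formula in (5) is the result of [4]. Along straight steps one has $D_{yy}=1/Z$. By (4), $ZD_{yy}$ tends at low temperature to $1$ if $E_s<2E_k$, but to $F(c,0)$ if $E_s>2E_k$. In the second case kinks of vanishing density change the coefficient by a finite factor.

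The interpretation is simple. A particle travels a distance of order $(cg)^{-1/2}$ along a terrace before leaving it. If this distance exceeds $Y$, the particle has to pass the constrictions of the terrace. Accordingly, (7) has the form known for a single channel of slowly varying width [12].

## III. Statistics of the steps

Below, $C$ denotes constants that are uniform along the sequence. We may assume that $z$ converges, since the limits in (5) do not depend on the subsequence.

**a) *Transfer matrix and terrace widths***

The weight $T(X,X')$ from an even row to the next satisfies

$$\det\big[z^{(X'_j-X_i)\bmod N}\big]=(1-z^N)^{p-1}\,T(X,X').$$

Indeed, two columns are proportional unless the rows interlace. In the interlacing case, subtracting neighboring columns after removing the factors $z^{X'_j-X_i}$ gives the identity.

Hence $T$ and its transpose are diagonalized by Slater determinants with momenta in $2\pi\mathbb Z/N$. Their positive normalized eigenvector is $\Psi\propto\prod_{i<j}|\sin(\pi(X_i-X_j)/N)|$. It has momenta $Q=\{q:|q|<\pi c\}$ and eigenvalue

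$$\Lambda(z)=(1-z^N)\prod_{q\in Q}(1-ze^{iq})^{-1}.$$

The rows form a Markov chain with marginal law $\Psi^2$, symmetric under reflection in any row. By the Eynard-Mehta theorem [13], the step positions in even rows are determinantal with kernel

$$K=\frac1N\sum_q\big(1_{q\in Q}-1_{y>y'}\big)\,e^{iq(x-x')}\lambda_q^{\,y-y'},\qquad\lambda_q=\big[1+2b^2(1-\cos q)\big]^{-1/2}. \tag{9}$$

In one row the pair density at distance $d$ is $c^2-K^2\le c^2(\pi cd)^2$, so $\mathrm{Prob}(w\le j)\le\pi^2(cj)^3$. The probability that $j$ consecutive bonds carry no step equals $c\{(w-j)_+\}$. By Hadamard's inequality it is at most $(1-c)^j$. For $s=cw$ these bounds give

$$\{s\}=1,\qquad\{s^2\}\le2,\qquad\{s^{-5/2}\}\le C. \tag{10}$$

**b) *Kinks and wandering of one step***

Mark one step. Shortening its kink by $j$ preserves interlacing with the preceding row and divides the weight by $z^j$. Summing over that row gives

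$$\mathrm{Prob}(\xi\ge j)\le\frac{z^j}p\sum_{X,n}\Psi(X)\Psi(X\pm je_n)\le z^j. \tag{11}$$

The sum runs over marked configurations in which step $n$ can be displaced by $j$. The last inequality is that of Cauchy and Schwarz.

Let $\delta_y=X_n(y+1)-X_n(y)$, and let $m_y$ be its conditional mean given row $y$. By reflection symmetry, $m_y$ is also the conditional mean of $-\delta_{y-1}$. Therefore

$$\delta_y+\delta_{y-1}=(\delta_y-m_y)-(-\delta_{y-1}-m_y)$$

is the difference of a forward and a backward martingale increment, as in [14]. We sum over $y$ and use Burkholder's inequality together with (11). For $W_j=X_n(y+j)-X_n(y)$ this yields

$$\{|W_j|^r\}\le C_r\,z\,|j|^{r/2}\qquad(r\ge2). \tag{12}$$

Since $\Psi$ does not depend on $z$, the total kink lengths of different rows are independent, with generating function $\Lambda(z\zeta)/\Lambda(z)$. Differentiation shows that their variance is at most $pb^2$ and that

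$$k:=\{\xi\}=\frac1p\sum_{q\in Q}\frac{ze^{iq}}{1-ze^{iq}}-\frac{Nz^N}{p(1-z^N)}=\frac z{1-z}+o(1). \tag{13}$$

The mean $\bar\xi$ of $\xi$ over $M$ consecutive rows of one step satisfies

$$\limsup\,\{(\bar\xi-k)^2\}\le C/M. \tag{14}$$

If $z\to0$, this follows from (11). Otherwise $c\to0$. Fix rows $y<y'$ and integers $i,j\ge1$. By (10) and (11), the marked step is far from its neighbors in all intervening rows with probability $1-o(1)$. Both kinks can then be shortened, with the later part of the step translated accordingly. The argument for (11) gives

$$\mathrm{Prob}\big(\xi(y)\ge i,\ \xi(y')\ge j\big)\le z^{i+j}+o(1).$$

Summation over $i,j$, dominated by $z^{\max(i,j)}$, shows with (13) that the limiting covariance is nonpositive. This proves (14).

**c) *Height fluctuations***

Let $\Delta(x)=h(x,y)-h(x,0)$, where $y=tY$ is even, and put $V(q)=N^{-1}\mathrm E\,|\sum_x\Delta(x)e^{iqx}|^2$. The variance bound for the total kink length gives $V(0)\le t/c$. The increments of $\Delta$ are differences of step occupation numbers, so for $q\ne0$ Eq. (9) gives

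$$V(q)=\frac1{2N\sin^2(q/2)}\sum_{a\in Q,\ a+q\notin Q}\Big[1-\big(\lambda_{a+q}/\lambda_a\big)^y\Big].$$

For $0<|q|\le c$ there are $N|q|/2\pi$ terms. In each of them $\ln(\lambda_a/\lambda_{a+q})$ lies between two positive multiples of $b^2c|q|$. Thus $V(q)$ lies between two positive multiples of $\min(1/|q|,t/c)$. For $|q|>c$ there are at most $p$ terms, so $V(q)\le C/c$. Since $\mathrm{Var}\,\Delta(0)=N^{-1}\sum_qV(q)$ and $p\to\infty$, we obtain

$$\max_qV(q)\le\frac{C(1+t)}c,\qquad\liminf\mathrm{Var}\,\Delta(0)\ge\frac{\ln t}C. \tag{15}$$

**d) *Limit of the scaled widths***

Because $bc\to0$, we have $\lambda_{cu}^Y\to e^{-\omega(u)}$. Here $\omega(u)=(1-\cos c_*u)/c_*^2$, read as $u^2/2$ for $c_*=0$. Moreover $\lambda_{cu}^Y\le e^{-u^2/C}$ for $|u|\le\pi/c$. Hence $K/c$ converges to the extended sine kernel

$$\int_{|u|<\pi/c_*}\big(1_{|u|<\pi}-1_{t>t'}\big)\,e^{iud-(t-t')\omega(u)}\,\frac{du}{2\pi},\qquad d=c(x-x').$$

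The unlabeled step positions in finitely many rows therefore converge in law. Odd rows give the same limit by (11). The kernel decays as $|d|\to\infty$, so correlation functions factorize and the limit is mixing under translations in $x$.

To follow a given terrace one also needs the integer $\Delta(0)$. Let $\bar\Delta$ be the mean of $\Delta(x)$ over $0\le x<m/c$. The difference $\Delta(0)-\bar\Delta$ is a linear statistic of the step positions in the two rows. By (15), $\mathrm E\,\bar\Delta^2\le C(1+t)/m$. Letting $m\to\infty$ shows that $\Delta(0)$ converges jointly with the positions and that its limit is a function of them. (Spatial ergodicity is used in a related way in [15].)

Averages seen from a step follow from those seen from a site by inserting the weight $1/s_0(0)$, which is uniformly integrable by (10). Thus $s_n(t)$ converges in finite-dimensional distributions, and the limit depends only on $c_*$. The limit is stationary in $n$ and $t$, and continuous in mean square by (12). It is ergodic under $n\to n+1$, being the Palm version of an ergodic process.

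**e) *Loss of memory along one terrace***

We show that the limit field satisfies, for bounded continuous $f$,

$$\{f(s_0(0))\,f(s_0(t))\}\to\{f(s)\}^2\qquad(t\to\infty). \tag{16}$$

Ergodicity of the unlabeled Dyson dynamics is known [16], but here a labeled gap has to be followed.

We use the following inequality [17]. If nonnegative functions on $\mathbb Z^m$ satisfy

$$f_1(h)f_2(h')\le f_3\big(\lfloor\tfrac{h+h'}2\rfloor\big)\,f_4\big(\lceil\tfrac{h+h'}2\rceil\big)$$

for all $h,h'$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

The constraints (3) confine height differences within each unit square to intervals, and the kink weight is exponential. On a finite cylinder the weight of $h$ is therefore a product of log-concave functions of height differences. Such a product satisfies the hypothesis with all four functions equal.

Now prescribe the heights on one set of sites, and let $\pi(n)$ be the conditional probability that $h=n$ throughout another set. The inequality gives

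$$\pi(n)\pi(n')\le\pi\big(\lfloor\tfrac{n+n'}2\rfloor\big)\,\pi\big(\lceil\tfrac{n+n'}2\rceil\big).$$

This passes to the infinite cylinder by the Perron-Frobenius theorem. So $\pi$ is log-concave and unimodal (compare [18]).

Fix $j\ge0$ and an even $y\simeq tY$, and define

$$\pi_x(n)=\mathrm{Prob}\big(h(x,y)=h(x+j,y)=n\mid\text{row }0\big),\qquad G_n=\sum_x\pi_x(n).$$

Then $G_n$ is the conditional mean of $(w_n(y)-j)_+$. Periodicity and unimodality give

$$\sum_{n=1}^p|G_{n+1}-G_n|\le\sum_{x=1}^N\sum_{n\in\mathbb Z}|\pi_x(n+1)-\pi_x(n)|\le2\sum_{x=1}^N\max_n\mathrm{Prob}\big(h(x,y)=n\mid\text{row }0\big).$$

Given row $0$, the heights $h(x,y)$ and $h(x,-y)$ are independent and identically distributed. The mean of the last maximum is therefore at most $\mathrm{Prob}(h(x,y)=h(x,-y))^{1/2}$.

The unconditional law of $h(x,y)-h(x,-y)$ is also log-concave, as one sees by prescribing only $h(x,-y)$. A log-concave integer variable takes no value with probability greater than $\mathrm{Var}^{-1/2}$ [19]. With (15) we find, for $t>1$,

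$$\limsup\,c\,\{|G_{n+1}-G_n|\}\le C(\ln t)^{-1/4}.$$

Let $f(s)=(s-s^*)_+$, where $s^*=\lim cj$, and let $H$ be a bounded continuous function of $s_0(0)$. In the limit, $\{Hf(s_n(t))\}$ changes by $O((\ln t)^{-1/4})$ when $n$ increases by one. Hence

$$\{Hf(s_0(t))\}=\Big\{H\,\frac1m\sum_{n=0}^{m-1}f(s_n(t))\Big\}+O\big(m(\ln t)^{-1/4}\big).$$

As $m\to\infty$ the inner mean tends to $\{f\}$ in $L^1$, uniformly in $t$ by stationarity. Letting $t\to\infty$ and then $m\to\infty$ gives $\{Hf(s_0(t))\}\to\{H\}\{f\}$. Linear combinations of these functions $f$ are dense in $L^1$, which proves (16).

## IV. The crossover function

In this section all averages refer to the limit field. A *test function* is a finite sum of terms

$$U_n(t)=\int\chi(t'-t)\,\Phi_n(t')\,dt'.$$

Here $\chi$ is smooth with compact support, and $\Phi_n(t)$ is the translate by $(n,t)$ of a bounded continuous function of finitely many widths. The infimum (6) is taken over test functions.

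Any bounded stationary function can be approximated by test functions, boundedly and in probability. To do so, first smooth it in $t$ and then approximate it under the integral. If its derivative lies in $L^r$ with $r<\infty$, the derivatives converge in $L^r$ as well.

**a) *Dual formula***

We claim that

$$\frac1F=\inf_A\Big\{\frac{(1+A_1-A_0)^2}{s_0}+\frac{(A_0')^2}\gamma\Big\}, \tag{17}$$

where $A$ also runs over test functions. Stationarity gives

$$\{(1+U_0')(1+A_1-A_0)-(U_1-U_0)A_1'\}=1.$$

By the Cauchy-Schwarz inequality, the right side of (17) is at least $1/F$. The choice $A=0$ then shows that $F\ge\{1/s\}^{-1}$.

For the converse, let $(e,r)$ minimize $\{se^2+\gamma r^2\}$ in the closure of the pairs $(1+U_0',U_1-U_0)$ in this norm. Put $I=se/F$ and $J=\gamma r/F$. Then $\{J\}=0$, and the orthogonality condition at the minimum gives

$$I_n'=J_{n-1}-J_n,\qquad\{I\}=1,\qquad\{I^2/s+J^2/\gamma\}=1/F.$$

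Consequently there is a function $B_n(t)$ with $B_0(0)=0$, $B_{n+1}-B_n=I_n-1$ and $B_n'=-J_{n-1}$. It has the required energy, but it need not be bounded or stationary.

The ergodic theorem gives $\{|B_n(t)-B_0(t)|\}=o(n)$. Comparing $B_0$ with the mean of $B_1,\dots,B_m$ gives

$$\{|B_0(t)|\}\le Cm+t\,\Big\{\Big|\frac1m\sum_{n=0}^{m-1}J_n\Big|\Big\},$$

so $\{|B_0(t)|\}=o(t)$. Thus $\{|B_n(t)|\}=o(L)$ uniformly in the square $0\le n,t\le L$.

Truncate $B$ at $\pm\min(n,L-n,t,L-t)$ inside this square, and set it to zero outside. The increments are changed only on a part of the square whose expected relative size tends to zero. Their absolute values are bounded by those of $B$ plus one, and $\{1/s\}<\infty$. By uniform integrability, the energy per unit area of the truncated function tends to $1/F$.

Finally, average the truncated function over all translates of the square. The result is bounded and stationary, and by convexity its energy is no larger. Approximating it by test functions proves (17).

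**b) *Limits and monotonicity***

For bounded continuous $f$, take

$$U_n(t)=-\int_0^L(1-t'/L)\,f(s_n(t+t'))\,dt'.$$

Then $U_n'$ is $f(s_n(t))$ minus its mean over $[t,t+L]$. By (16) this mean tends to $\{f\}$, so

$$F(c_*,0)\le\big\{s\,(1+f-\{f\})^2\big\}.$$

With $f=\min(1/s,m)/\{1/s\}$ and $m\to\infty$, the right side tends to $\{1/s\}^{-1}$. This matches the lower bound found above.

In the same way, take $A_n=-L^{-1}\sum_{j=0}^{L-1}\sum_{i=0}^{j-1}f(s_{n+i})$ in (17). Ergodicity in $n$ gives

$$1/F(c_*,\infty)\le\big\{(1+f-\{f\})^2/s\big\}.$$

With $f=\min(s,m)$ the right side tends to $\{s\}=1$. Since $U=0$ gives $F\le1$, Eq. (7) follows. The inequality in (7) is strict because $s$ is not constant.

By (6), $F$ is nondecreasing and concave in $\gamma$. By (17), $1/F$ is nondecreasing and concave in $1/\gamma$. If $F$ were constant on an interval, the first property would make it constant for all larger $\gamma$, and the second for all smaller $\gamma$. This contradicts (7), so $F$ is strictly increasing.

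## V. Diffusion coefficient across and along the steps

The trial currents below are spread evenly over the bonds that cross a step. For this purpose, cut each step into pieces spanning $M$ rows, with a uniformly random offset. On each piece, let $\tau$ interpolate linearly in arc length between the ordinates of the endpoints.

Then $\tau$ differs from the ordinate by at most $M$, and it equals the ordinate on pieces without kinks. The sum of $(\nabla\tau)^2$ per row is $1/(1+\bar\xi)$. We always let $M\to\infty$ after the limit along the sequence, so that (14) allows $\bar\xi$ to be replaced by $k$.

**a) *Across the steps***

Put $\alpha=[1-c+c/(g(1+k))]^{-1}$. If $g(1+k)\ge1$, then $\sigma_{xx}\le1\le\alpha$. Otherwise use $v=\alpha x+(1-\alpha)h/c$ in (2). Its increment is $\alpha$ on the $x$-bonds of a terrace and at most $\alpha/(g(1+k))$ on the bonds that cross a step. The latter have density $c(1+k)$, so again $\sigma_{xx}\le\alpha$.

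For the opposite bound, take $\psi=\tau$ on the steps and let $\psi$ be the ordinate at all other dual vertices. The vertices at which $\psi$ differs from the ordinate have density at most $(M+1)ck$. Hence

$$\sigma_{xx}^{-1}\le1-c+C_M\,ck+\frac cg\Big\{\frac1{1+\bar\xi}\Big\}.$$

Since $ck\le Ccz\to0$, the two bounds and (13) prove the first formula in (5), uniformly in $g$.

**b) *Along the steps: upper bound***

Suppose first that $0<\gamma_*<\infty$. Evaluate a test function $U$ on the actual scaled widths, and put $v=y+YU_n(y/Y)$ on terrace $n$.

Inside the terrace the $x$-bonds carry no increment. There are at most $w_n$ bonds in the $y$-direction per row, each with increment $1+U_n'+O(1/Y)$. Step $n$ is crossed by $1+\xi_n$ bonds per row, each with increment $\pm Y(U_n-U_{n-1})+O(1)$. Since $Y\to\infty$,

$$\sigma_{yy}\le\{s_0(1+U_0')^2\}+\gamma(1-z)\,\{(1+\xi_1)(U_1-U_0)^2\}+o(1).$$

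The function $U$ varies by $O(M/Y)$ over $M$ rows, so $\xi_1$ can be replaced by $\bar\xi$ and then by $k$. By (13), $(1-z)(1+k)\to1$. Section IIId and (10) allow us to pass to the limit field. Taking the infimum over $U$ gives $\limsup\sigma_{yy}\le F(c_*,\gamma_*)$.

**c) *Along the steps: lower bound***

Here the current has to be guided through a terrace with rough edges. Fix $0<\varepsilon<1$. For a dual vertex $P$, let $d_n(P)$ be its distance from the vertices of step $n$ in the metric $|x-x'|+\varepsilon|y-y'|$. On terrace $n$, including its two edges, put

$$\theta=\frac{d_n}{d_n+d_{n+1}}.$$

Then $\theta=0$ on step $n$ and $\theta=1$ on step $n+1$. Both distances are 1-Lipschitz, so

$$|\theta(P)-\theta(P')|\le\min\Big(1,\ \frac{\mathrm{dist}(P,P')}{d_n(P)+d_{n+1}(P)}\Big). \tag{18}$$

The roughness of step $n$ near row $y$ is measured by

$$R_n=\sup_{j\ne0}\big(|W_j|-\varepsilon(|j|-1)\big)_+.$$

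Markov's inequality with the moment (12) of order $2r+4$, summed over $j$, gives $\{R_n^r\}\le C_{r,\varepsilon}\,z$ for $r\ge2$. Put $R=R_n+R_{n+1}$. At ordinate $y+\frac12$ one then has $d_n+d_{n+1}\ge w_n(y)-R$.

Let $\rho$ be the sum of $(\nabla\theta)^2$ over the dual bonds inside the terrace that belong to row $y$. At most $w$ of these bonds have length $1$ and at most $w$ have length $\varepsilon$. Each has an endpoint at ordinate $y+\frac12$.

If $R\le w/2$, Eq. (18) gives $\rho\le(1+\varepsilon^2)w/(w-R)^2$. Otherwise it gives $\rho\le2w\le16R^3/w^2$. Using $(1-u)^{-2}\le1+6u$ for $0\le u\le\frac12$, we obtain in both cases

$$\frac\rho c\le\frac{1+\varepsilon^2}s+c\,\frac{12R+16R^3}{s^2}. \tag{19}$$

By Hölder's inequality with exponents $5$ and $5/4$, and by (10), the last term has mean at most $C_\varepsilon cz^{1/5}$. This tends to zero.

Given a test function $A$, put $a_n(y)=[n+A_n(y/Y)]/c$ and define

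$$\psi=(1-\theta)\,a_n+\theta\,a_{n+1}\quad\text{inside terrace }n,\qquad\psi=a_n(\tau)\quad\text{on step }n.$$

In the first expression $a_n$ is evaluated at the ordinate of the vertex. The function $\psi$ increases by $p/c=N$ over one period and has zero mean gradient in $y$. It is therefore admissible in (2).

On bonds that are not part of a step,

$$\nabla\psi=(a_{n+1}-a_n)\nabla\theta+O(M/cY),$$

and $1/(cY)=b^2c\to0$. By (19) their energy is at most

$$(1+\varepsilon^2)\,\big\{(1+A_1-A_0)^2/s_0\big\}+o(1).$$

On the bonds of step $n$ one has $\nabla\psi=[A_n'+O(M/Y)]\,\nabla\tau/(cY)$. Their energy is

$$\frac1{cgY^2}\Big\{\frac{(A_0')^2}{1+\bar\xi}\Big\}+o(1),$$

which tends to $\{(A_0')^2\}/\gamma_*$ by (4), (13) and (14). We now let $\varepsilon\to0$ and take the infimum over $A$. Equation (17) gives $\liminf\sigma_{yy}\ge F(c_*,\gamma_*)$, matching the upper bound.

The two extreme cases follow because $\sigma_{yy}$ is nondecreasing in $g$ and at most $1$. If $\gamma_*=\infty$, then $\liminf\sigma_{yy}\ge F(c_*,\gamma)$ for every finite $\gamma$, so $\sigma_{yy}\to1$.

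If $\gamma_*=0$, then $\limsup\sigma_{yy}\le F(c_*,\gamma)$ for every $\gamma>0$. For the lower bound take $A=0$. The stream function is then constant on each step, so its energy does not depend on $g$, and (19) gives $\liminf\sigma_{yy}\ge\{1/s\}^{-1}$. This completes the proof of (5).

## VI. Concluding remarks

We have obtained the single-particle diffusion tensor for ESB on kinked steps, where the two directions of motion do not separate. Across the steps, kinks multiply the barrier resistance by $1-z$. Along the steps, they reduce the coefficient by the factor $F(c,\gamma)$. The reduction sets in at $E_s=2E_k$ at low temperature, and at $e^{\beta E_s}$ of order $c^{-3}$ for wide terraces.

The formulae are asymptotically exact as $cz\to0$, and we have not determined the rate of convergence. For $0<\gamma<\infty$ we have no closed form for $F$, although trial functions in (6) and (17) bound it arbitrarily closely from both sides.

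Sections IV and V use the step model only through the properties established in Sec. III. They apply to elastically interacting steps once those properties are verified. That verification remains open, as do the cases of steps with a mean tilt and of steps that move while the particle diffuses.
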